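\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\pmod #1{\ ({\rm mod}\ #1)}

\begin{document}

\title[The density theorems of Pan and Zhang]{On the density of the integers $p^2+b^2+2^n$ and $b_1^2+b_2^2+2^{n^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Pan and Zhang that the
integers $p^2+b^2+2^n$, with $p$ prime, have positive lower density. The
circle method is avoided by sifting a congruence $uv\equiv m\pmod{d}$,
one modulus at a time. One of the lemmas also shortens the proof of their
density theorem for $b_1^2+b_2^2+2^{n^2}$.
\end{abstract}
\maketitle

\section{Introduction}

Write $\P$ for the primes and $\N$ for the non-negative integers. A theorem
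of Romanoff \cite{Romanoff} from 1934 says that the integers $p+2^n$, with
$p\in\P$ and $n\in\N$, have positive lower density. In 1950 Erd\H os
\cite{Erdos50} showed that they nevertheless miss an arithmetic progression
of odd numbers. Liu, Liu and Zhan \cite{LLZ} carried Romanoff's theorem over
to $p_1^2+p_2^2+2^{n_1}+2^{n_2}$ in 1999. Pan and Zhang \cite{PZ} then
considered
$$
\mathcal S=\{p^2+b^2+2^n:\, p\in\P,\ b,n\in\N\}.
$$
The purpose of this note is to give a simpler proof of their main theorem.

\begin{Thm}[Pan and Zhang]\label{main}
We have $|\mathcal S\cap[1,N]|\gg N$ for all sufficiently large $N$.
\end{Thm}

The proof in \cite{PZ} rests on the following estimate.

\medskip
{\it For $m\geq1$, the number of solutions of $p_1^2+b_1^2=p_2^2+b_2^2+m$
with $p_i\in\P$, $b_i\in\N$ and $p_i,b_i\leq\sqrt N$ is
$$
\ll \frac{f(m)N}{(\log N)^2},\qquad\text{where}\quad
f(m)=\prod_{p\mid m}\Big(1+\frac1p\Big).
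$$}

\noindent It is obtained by sifting the integer points of a quadric in four
variables. This requires an asymptotic formula for the points with
prescribed divisors, which comes from Kloosterman's refinement of the circle
method (Br\"udern and Fouvry \cite{BF}, and \cite[Lemma 9.1]{LLZ}). It also
requires the local factors of the singular series \cite[Lemma 8.1]{LLZ}.
For $m=0$, Pan and Zhang appeal to work of Rieger \cite{Rieger}.

None of these results is used here. We take $p_i\leq X<b_i\leq 2X$, fix
$d=b_1+b_2$, and keep only the congruence
$$
(p_1-p_2)(p_1+p_2)\equiv m\pmod{d}.
$$
Both factors are smaller than $d$, so we may enlarge their ranges to
complete residue systems. We sift only by primes not dividing $2d$. The
solutions are evenly distributed modulo such primes, so there are no local
densities to compute. We also use only the powers $2^n\leq X^{1/100}$. This
costs a constant factor, and makes $m$ so small that a crude bound for
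Kloosterman sums, proved below in a few lines, is enough. Apart from
Chebyshev's and Mertens' estimates and the divisor bound, the only result
quoted in the proof is the existence of Selberg's weights for sifting an
interval.

The other density theorem of \cite{PZ} also follows quickly from one of our
lemmas.

\begin{Thm}[Pan and Zhang]\label{second}
The integers $b_1^2+b_2^2+2^{n^2}$ with $b_1,b_2,n\in\N$ have positive lower
density.
\end{Thm}

Wang \cite{Wang} recently gave a short proof of Theorem \ref{second}, using
the factorization of $n_2^2-n_1^2$; his note does not treat Theorem
\ref{main}. We keep this factorization, but a pointwise bound for $f(2^h-1)$
replaces both the series over multiplicative orders and the counting of
exponents in residue classes that appear in \cite{PZ,Wang}. The results of
\cite{PZ} on residue classes missed by these sumsets are independent of the
density theorems, and we do not revisit them.

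The individual tools are classical. As in \cite{PZ}, the framework is
Romanoff's second moment method with Selberg's sieve. Congruences in two
prime squares occur in Greaves' work \cite{Greaves} on $x^2+y^2+p^2+q^2$,
and a sieve is combined with Kloosterman sums already by Hooley
\cite{Hooley}. Lemma \ref{kloosterman} is the fourth moment argument of
Kloosterman \cite{Kloosterman}, arranged to treat all moduli at once, and
Lemma \ref{hyperbola} is the usual completion argument for modular hyperbolas
(see \cite{Shparlinski}). Our bound for $m=0$ is essentially Rieger's; see
Daniel \cite{Daniel} for an asymptotic formula. In Lemma \ref{mersenne} the
prime factors of $2^h-1$ are grouped as by Erd\H os \cite{Erdos71}.

All implied constants are absolute. We write $e(\alpha)=\exp(2\pi i\alpha)$,
and $\tau(c)$ and $\tau_3(c)$ for the numbers of ordered factorizations of
$c$ into two and three positive factors.

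\section{Proof of Theorem \ref{main}}

Let $X$ be large and put $z=X^{1/100}$. Call a point $(u,v)\in\Z^2$
{\it good} if $|u+v|/2$ and $|u-v|/2$ are both primes greater than $z$.
Let $\psi(q)=(q/\varphi(q))^2$. Then $\psi(q_1q_2)\leq\psi(q_1)\psi(q_2)$,
and since $\psi(q)\leq\prod_{p\mid q}(1+6/p)$,
\begin{equation}\label{psi}
\sum_{q\leq Y}\psi(q)\leq Y\prod_p\Big(1+\frac6{p^2}\Big)\ll Y
\qquad(Y>0).
\end{equation}

\begin{Lem}\label{sieve}
Let $\Omega\subset\Z^2$ be finite, let $q$ be a positive integer and let
$V,R\geq0$. Suppose that for every $k\geq1$ coprime to $q$, each residue
class of $\Z^2$ modulo $k$ contains $V/k^2+O(R)$ points of $\Omega$. Then
the number of good points of $\Omega$ is
$$
\ll\frac{\psi(q)V}{(\log X)^2}+z^8R.
$$
\end{Lem}

\begin{proof}
Selberg's weights \cite[\S3.1 and Lemma 3.1]{HR} are real numbers
$\lambda_k$, supported on the squarefree $k<z$ coprime to $2q$, such that
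$\lambda_1=1$, $|\lambda_k|\leq1$ and
$$
0<W:=\sum_{k_1,k_2}\frac{\lambda_{k_1}\lambda_{k_2}}{[k_1,k_2]}
\leq\frac{2q}{\varphi(2q)\log z}.
$$
The number of good points is at most
$$
\sum_{(u,v)\in\Omega}\Big(\sum_{k\mid u+v}\lambda_k\Big)^2
\Big(\sum_{k\mid u-v}\lambda_k\Big)^2.
$$
Expanding the squares gives at most $z^4$ terms. In each we must count the
points with $[k_1,k_2]\mid u+v$ and $[k_3,k_4]\mid u-v$. The number
$l=[k_1,k_2][k_3,k_4]\leq z^4$ is odd, so $(u,v)\mapsto(u+v,u-v)$ permutes
the classes modulo $l$, and the two conditions select exactly $l$ of them.
As $l$ is coprime to $q$, the count is $V/l+O(z^4R)$. The whole sum is
therefore $VW^2+O(z^8R)$.
\end{proof}

For $c\geq1$, let
$$
S(a,b;c)=\sum_{x\in(\Z/c\Z)^\times}e\Big(\frac{ax+b\bar x}{c}\Big),
$$
where $\bar x$ is the inverse of $x$ modulo $c$.

\begin{Lem}[Kloosterman]\label{kloosterman}
For all integers $a,b$ we have
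$$
S(a,b;c)\ll\gcd(a,b,c)^{1/4}c^{4/5}.
$$
\end{Lem}

\begin{proof}
By orthogonality, $\sum_{a,b\bmod c}|S(a,b;c)|^4$ is $c^2$ times the number
of solutions in units of
$$
x_1+x_2\equiv x_3+x_4,\qquad \bar x_1+\bar x_2\equiv\bar x_3+\bar x_4\pmod{c}.
$$
By scaling, this number is $\varphi(c)E$, where $E$ counts the solutions with
$x_4=1$. For these $x_3\equiv x_1+x_2-1$, and the second congruence,
multiplied by $x_1x_2x_3$, becomes
$$
(x_1-1)(x_2-1)(x_1+x_2)\equiv0\pmod{c}.
$$
Hence for some factorization $c=c_1c_2c_3$ we have
$$
x_1=1+c_1s,\qquad x_2=1+c_2t,\qquad c_1s+c_2t\equiv-2\pmod{c_3}.
$$
There are $cc_3$ pairs $(s\bmod c/c_1,\ t\bmod c/c_2)$. The last congruence
is soluble only if $\gcd(c_1,c_2,c_3)\mid2$, and then it holds for a
proportion $\gcd(c_1,c_2,c_3)/c_3\leq2/c_3$ of these pairs. Thus
$E\leq2c\,\tau_3(c)$.

Now $S(ay,b\bar y;c)=S(a,b;c)$ for each of the $\varphi(c)$ units $y$. The
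pair $(ay,b\bar y)$ modulo $c$ determines $y$ modulo $c/\gcd(a,c)$ and modulo
$c/\gcd(b,c)$, so it arises from at most $\gcd(a,b,c)$ units. Therefore
$$
|S(a,b;c)|^4\leq\gcd(a,b,c)\,c^2E\leq2\gcd(a,b,c)\,c^3\tau_3(c),
$$
and the lemma follows from $\tau_3(c)\ll c^{1/5}$.
\end{proof}

For $d\geq1$ and $m\in\Z$, define
$$
H(d,m)=\{(u,v)\in\Z^2:\,1\leq u,v\leq d,\ uv\equiv m\pmod{d}\}.
$$

\begin{Lem}\label{hyperbola}
Let $m\neq0$ and $H=H(d,m)$. Then $|H|\leq d\,\tau(\gcd(d,m))$. If $k\geq1$
is coprime to $d$, each residue class of $\Z^2$ modulo $k$ contains
$|H|/k^2+O(|m|d^{5/6})$ points of $H$.
\end{Lem}

\begin{proof}
Let $K(a,b)=\sum_{(u,v)\in H}e((au+bv)/d)$. For $(u,v)\in H$, the number
$g=\gcd(u,d)$ divides $m$. Put $c=d/g$. The points with a given $g$ are,
modulo $d$,
$$
u=gx,\qquad v=(m/g)\bar x+cy\qquad
(x\in(\Z/c\Z)^\times,\ 0\leq y<g).
$$
Summing over $y$ first, we get
$$
K(a,b)=\sum_{g\mid\gcd(d,m,b)}g\,S(a,bm/g^2;d/g).
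$$
Taking $a=b=0$ gives the bound for $|H|$. In general there are at most
$2|m|^{1/2}$ terms, and by Lemma \ref{kloosterman} each is
$\ll g^{1/5}(|m|\gcd(a,b,d))^{1/4}d^{4/5}$. Since $g\leq|m|$,
\begin{equation}\label{K}
K(a,b)\ll|m|\gcd(a,b,d)\,d^{4/5}.
\end{equation}

A residue class modulo $k$ meets $[1,d]^2$ in a product $I_1\times I_2$ of
progressions with difference $k$. By Fourier inversion,
$$
|H\cap(I_1\times I_2)|=\sum_{a,b\bmod d}w_1(a)w_2(b)K(a,b),\qquad
w_j(a)=\frac1d\sum_{u\in I_j}e\Big(-\frac{au}d\Big).
$$
As $w_j(0)=1/k+O(1/d)$, the term $a=b=0$ is $|H|/k^2+O(|m|)$. Let $a',b'$ be
the residues of $ka,kb$ in $(-d/2,d/2]$. Because $k$ is coprime to $d$, the
map $(a,b)\mapsto(a',b')$ is one-to-one and $\gcd(a',b',d)=\gcd(a,b,d)$.
Summing a geometric series gives $w_j(a)\ll1/(1+|a'|)$. So by \eqref{K} the
other terms contribute
\begin{align*}
&\ll|m|d^{4/5}\sum_{t\mid d}t
\sum_{\substack{|a'|,|b'|\leq d/2,\ t\mid a',\ t\mid b'\\ (a',b')\neq(0,0)}}
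\frac1{(1+|a'|)(1+|b'|)}\\
&\ll|m|d^{4/5}\tau(d)(\log2d)^2\ll|m|d^{5/6}.\qedhere
\end{align*}
\end{proof}

Let $T(m)$ be the number of triples $(u,v,d)$ such that $1\leq d\leq4X$ and
$(u,v)$ is a good point of $H(d,m)$.

\begin{Thm}\label{count}
We have
$$
T(m)\ll\frac{f(m)X^2}{(\log X)^2}\quad\text{for }0<|m|\leq z,
\qquad\text{and}\qquad T(0)\ll\frac{X^2}{\log X}.
$$
\end{Thm}

\begin{proof}
Let $0<|m|\leq z$. By Lemma \ref{hyperbola} we may apply Lemma \ref{sieve}
to each $H(d,m)$ with $q=d$, which gives
$$
T(m)\ll\frac{X}{(\log X)^2}\sum_{d\leq4X}\psi(d)\tau(\gcd(d,m))+z^9X^{11/6}.
$$
The last term is at most $X^{1.93}$. By \eqref{psi}, the sum over $d$ is at
most
$$
\sum_{g\mid m}\psi(g)\sum_{c\leq4X/g}\psi(c)
\ll X\sum_{g\mid m}\frac{\psi(g)}g
\leq X\prod_{p\mid m}\Big(1+\frac{\psi(p)}{p-1}\Big)\ll Xf(m),
$$
since $\psi(p)/(p-1)=1/p+O(1/p^2)$. This proves the first bound.

If $m=0$, then $d\mid uv$, so $d=rs$ with $r\mid u$ and $s\mid v$. By the
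symmetry between $u$ and $v$ we may assume $r\leq s$, losing a factor $2$.
Write $u=rw$ and $v=ts$. From $u,v\leq rs\leq4X$ we get
$$
t\leq r\leq2\sqrt X,\qquad w\leq s\leq Y:=4X/r.
$$
For fixed $r$ and $t$, the triple $(u,v,d)$ is determined by a good point of
$$
\Omega=\{(rw,ts):\,w,s\in\Z,\ 1\leq w,s\leq Y\}.
$$
When $k$ is coprime to $rt$, each class modulo $k$ contains $(Y/k+O(1))^2$
points of $\Omega$. So Lemma \ref{sieve} applies with $q=rt$, $V=Y^2$ and
$R=Y$. Its first term dominates, because $Y\geq2\sqrt X$. By \eqref{psi} and
partial summation,
\[
T(0)\ll\frac{X^2}{(\log X)^2}\sum_{r\leq2\sqrt X}\frac{\psi(r)}{r^2}
\sum_{t\leq r}\psi(t)\ll\frac{X^2}{\log X}.\qedhere
\]
\end{proof}

It remains to control $f$ on differences of powers of $2$. Put
$F(h)=\sum_{t\mid h}t^{-1/2}$, so that
\begin{equation}\label{F}
\sum_{h\leq Y}F(h)\leq Y\sum_{t\geq1}t^{-3/2}\ll Y.
\end{equation}

\begin{Lem}\label{mersenne}
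For $n\geq0$ and $h\geq1$ we have $f(2^{n+h}-2^n)\ll F(h)$.
\end{Lem}

\begin{proof}
The prime $2$ contributes a factor at most $3/2$, so it suffices to bound
$f(m)$ for $m=2^h-1$. Telescoping and Mertens' estimate give the familiar
inequality
$$
f(m)=1+\sum_{p\mid m}\frac1p\prod_{\substack{p'\mid m\\ p'<p}}
\Big(1+\frac1{p'}\Big)\ll1+\sum_{p\mid m}\frac{\log p}p.
$$
If $p\mid m$, the order of $2$ modulo $p$ is a divisor $t\geq2$ of $h$. The
primes with a given $t$ are congruent to $1$ modulo $t$, and there are fewer
than $t$ of them since they divide $2^t-1$. They therefore contribute at most
\[
\sum_{1\leq j<t}\frac{\log(jt+1)}{jt+1}\ll\frac{(\log t)^2}t\ll t^{-1/2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X=\sqrt{N/6}$ and $M=\log z/\log2$. Let $r(x)$ count the
representations $x=p^2+b^2+2^n$ with $p$ prime and
$$
z<p\leq X,\qquad X<b\leq2X,\qquad 1\leq n\leq M.
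$$
Then $r$ is supported on $\mathcal S\cap[1,N]$, and $\sum_xr(x)\asymp X^2$ by
Chebyshev's estimates. The sum $\sum_xr(x)^2$ counts the solutions, in the
same ranges, of
$$
(p_1-p_2)(p_1+p_2)=(b_2-b_1)(b_1+b_2)+m,\qquad m=2^{n_2}-2^{n_1}.
$$
If $p_1=p_2$, then $b_1+b_2$ divides $m$. As $|m|\leq z<b_1+b_2$, this forces
$n_1=n_2$ and $b_1=b_2$. If $p_1>p_2$, then
$$
(u,v,d)=(p_1-p_2,\ p_1+p_2,\ b_1+b_2)
$$
is counted by $T(m)$, since $1\leq u<v\leq2X<d\leq4X$. Together with $n_1$
and $n_2$ this triple determines the solution, because $b_2-b_1=(uv-m)/d$.
The case $p_1<p_2$ is symmetric. By Theorem \ref{count}, Lemma \ref{mersenne}
and \eqref{F},
\begin{align*}
\sum_xr(x)^2&\leq\sum_xr(x)+2\sum_{1\leq n_1,n_2\leq M}T(2^{n_2}-2^{n_1})\\
&\ll X^2+\frac{MX^2}{\log X}+\frac{MX^2}{(\log X)^2}\sum_{h\leq M}F(h)\ll X^2.
\end{align*}
The Cauchy--Schwarz inequality now gives
\[
|\mathcal S\cap[1,N]|\geq\frac{\big(\sum_xr(x)\big)^2}{\sum_xr(x)^2}
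\gg X^2\gg N.\qedhere
\]
\end{proof}

\section{Integers of the form $b_1^2+b_2^2+2^{n^2}$}

\begin{proof}[Proof of Theorem \ref{second}]
As in \cite{PZ}, let $\Q$ consist of the positive integers up to $N$ with no
prime factor $p\equiv3\pmod{4}$. Each is a sum of two squares, and it is
classical that $|\Q|\asymp N/\sqrt{\log N}$ (see \cite{Landau,Iwaniec}).

We use the standard upper bound sieve \cite[Theorem 2.2]{HR}: if
$\rho(p)\leq\min(2,p-1)$ residue classes are removed for each prime $p<N$,
then $\ll N\prod_{p<N}(1-\rho(p)/p)$ integers of $[1,N]$ remain. Remove the
classes $0$ and $-m$ for each $p\equiv3\pmod{4}$. Mertens' estimate for this
progression then gives
\begin{equation}\label{pairs}
|\{y\in\Q:\,y+m\in\Q\}|\ll\frac{f(m)N}{\log N}\qquad(m\geq1).
\end{equation}

Now put $M=\sqrt{\log N/\log2}$, and let $r(x)$ count the representations
$x=y+2^{n^2}$ with $y\in\Q$ and $1\leq n\leq M$. Then $r$ is supported on
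$[1,2N]$ and $\sum_xr(x)\asymp N$. Every divisor of $h_1h_2$ is a divisor of
$h_1$ times a divisor of $h_2$, so $F(h_1h_2)\leq F(h_1)F(h_2)$. Hence
\eqref{pairs}, Lemma \ref{mersenne} and \eqref{F} yield
\begin{align*}
\sum_xr(x)^2&\ll N+\frac N{\log N}\sum_{1\leq n_1<n_2\leq M}F(n_2-n_1)F(n_2+n_1)\\
&\leq N+\frac N{\log N}\Big(\sum_{h\leq2M}F(h)\Big)^2\ll N.
\end{align*}
By the Cauchy--Schwarz inequality, $r(x)>0$ for $\gg N$ integers $x\leq2N$.
\end{proof}

\end{document}
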